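\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\varepsilon}
\newcommand{\ve}{v_\varepsilon}
\newcommand{\Te}{T_\varepsilon}
\allowdisplaybreaks

\title{A short proof of $L^\infty$ bounds in a doubly degenerate chemotaxis system below six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the no-flux problem for
\[
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\qquad v_t=\Delta v-uv
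\]
in a smooth bounded convex domain of dimension $n\in\{3,4,5\}$, with $\chi>0$ and $\ell\ge0$. M.~Le recently showed that it has global bounded weak solutions for large data when $1\le\alpha<\frac52-\frac n4$. We prove this theorem by one energy estimate, at a single exponent, followed by one level-set iteration. No entropy estimate or bootstrap of $L^p$ norms is needed. The argument works in the larger range $1\le\alpha<2-\frac{n(n-2)}{8(n-1)}$, where we also recover the stabilization of the solutions.
\end{abstract}

{\small
\noindent\textbf{\textit{Keywords:}} Degenerate diffusion; Nutrient taxis; Boundedness; De Giorgi iteration\\
\textbf{\textit{Mathematics Subject Classification:}} 35B45, 35K55, 35K65, 92C17}

\section{Introduction}

We study the problem
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv, & x\in\Omega,\ t>0,\\
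v_t=\Delta v-uv, & x\in\Omega,\ t>0,\\
(uv\nabla u-\chi u^\alpha v\nabla v)\cdot\nu=\nabla v\cdot\nu=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^n$ is smooth, bounded and convex, $\alpha\ge1$, $\chi>0$ and $\ell\ge0$.

The system describes colonies of \emph{Bacillus subtilis} on a poor medium, with $u$ the density of bacteria and $v$ that of their nutrient. The diffusivity $uv$ goes back to Kawasaki et al.\ \cite{Kaw}. The taxis term, with $\alpha=2$, was added by Leyva, M\'alaga and Plaza \cite{LMP}.

The main obstacle to an existence theory is that $v$ has no positive lower bound until $u$ is under control, while the diffusion that should control $u$ vanishes with $v$. Winkler constructed global solutions for $n=1$, $\alpha=2$ \cite{W21}, and bounded ones for $n=2$, $\alpha<2$ \cite{W24}. The planar case $\alpha=2$ is treated in \cite{W22} under a smallness condition and in \cite{ZL} without one. For $n=3$, Li \cite{Li} covered $\frac76<\alpha<\frac{13}9$, and De-Ji, Huang and Wang \cite{DHW} covered $\frac32<\alpha<\frac{19}{12}$. Tran and Yang \cite{TY} reached all $\alpha<2$, with bounds that depend on the time interval and under further hypotheses on the data, including $1/u_0\in L^1(\Omega)$. Le \cite{Le2} obtained bounded solutions for $n=3$, $\alpha=2$ when $\io\ln u_0>-\infty$.

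This note concerns the theorem of Le \cite{Le1}, which gives bounded solutions for $n\in\{3,4,5\}$ and $1\le\alpha<\frac52-\frac n4$, assuming only that
\begin{equation}\label{ini}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\qquad v_0>0\ \text{ in }\Ob .
\end{equation}
We give a short proof of the following statement, which contains \cite[Theorem 1.1]{Le1}.

\begin{theorem}\label{thm1}
Let $n\in\{3,4,5\}$ and let $\Omega\subset\mathbb R^n$ be a smooth bounded convex domain. Suppose that $\chi>0$, $\ell\ge0$,
\begin{equation}\label{range}
1\le\alpha<\alpha_n:=2-\frac{n(n-2)}{8(n-1)},
\end{equation}
and that \eqref{ini} holds. Then \eqref{sys} has a global weak solution, in the sense of Definition \ref{def}, with
\[
u\in C^0(\Ob\times[0,\infty)),\qquad v\in C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty)),
\]
$u\ge0$ and $v>0$ in $\Ob\times[0,\infty)$, and
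\begin{equation}\label{bound}
\sup_{t>0}\big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big\}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
For $n=3,4,5$ we have $\alpha_n=\frac{29}{16},\frac53,\frac{49}{32}$, whereas $\frac52-\frac n4=\frac74,\frac32,\frac54$. We do not claim that $\alpha_n$ is optimal.
\end{remark}

The description of the large time behavior in \cite[Theorem 1.2]{Le1} extends to the same range.

\begin{theorem}\label{thm2}
For the solution constructed in Theorem \ref{thm1}, the number $L:=\int_0^\infty\|v(\cdot,t)\|_{L^\infty(\Omega)}\,dt$ is finite. Introduce the time $\tau=\phi(t):=\frac1L\int_0^t\|v(\cdot,s)\|_{L^\infty(\Omega)}\,ds\in[0,1)$ and put
\[
W(x,\tau):=u(x,t),\qquad a(x,\tau):=\frac{L\,v(x,t)}{\|v(\cdot,t)\|_{L^\infty(\Omega)}},\qquad b(x,\tau):=\chi\, a(x,\tau)\nabla v(x,t).
\]
Then $a$, $1/a$ and $b$ are bounded, $W$ extends continuously to $\Ob\times[0,1]$, and $W$ is a weak solution of the no-flux problem for
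\begin{equation}\label{limit}
W_\tau=\nabla\cdot(aW\nabla W)-\nabla\cdot(bW^\alpha)+\ell aW,\qquad W(\cdot,0)=u_0 .
\end{equation}
As $t\to\infty$, we have $u(\cdot,t)\to W(\cdot,1)$ and $v(\cdot,t)\to0$ uniformly in $\Omega$.
\end{theorem}

The proof in \cite{Le1} begins with an entropy estimate. An induction over exponents then bounds $u$ in some $L^p$ with $p>\frac n2$, and a further energy argument reaches every finite $p$. A gradient bound for $v$ and a weighted Moser iteration finally give the $L^\infty$ bound. These stages rest on four interpolation inequalities, and \cite{Le2} also proceeds by entropy, bootstrap and Moser iteration. We replace all of this by two steps. Write $z=|\nabla\ln v|$.

The first step matches the exponents in the functional $\io u^p+\io vz^q$. If $q=2p+2$, the growth of the second integral is controlled by the dissipation of the first:
\begin{equation}\label{idea}
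\frac{d}{dt}\io vz^{q}+\io uvz^{q}+c\io vz^{q+2}\le C\io u^{p-1}v|\nabla u|^2 .
\end{equation}
To see this, we integrate by parts on the portion $\min\{u,\delta z^2\}$ of $u$ and keep the derivative on the rest. With \eqref{idea}, the energy estimate closes at once, using only the mass of $u$.

The second step makes no use of the resulting $L^p$ bound for $u$. It uses only the space-time integrals on the left of \eqref{idea}. They say that $z$ is integrable, with respect to $v\,dx\,dt$, to a power above the parabolic threshold $n+2$. This is enough to run De Giorgi's iteration with level sets measured by $v\,dx\,dt$, and no lower bound for $v$ is needed. In particular, a small exponent $p<2$ suffices. The only embedding used in either step is $W^{1,1}(\Omega)\subset L^{n/(n-1)}(\Omega)$.

Several ingredients come from earlier work. The integrals $\io vz^q$ and the first inequality in \eqref{YH} below are taken from Winkler \cite{W22b}. Coupling such integrals with $\io u^p$, and applying Sobolev's inequality to products of powers of $u$ and $v$, are established practice for \eqref{sys} \cite{W22,Li,W24}. The case $p=1$ of \eqref{idea} is known \cite{Wu1,Le1}, and Lemma \ref{lem:S} is a variant of \cite[Lemma 2.3]{Le1}. The level-set method is De Giorgi's \cite{DG}, in the parabolic form of \cite{LSU}. What we add is \eqref{idea} for $p>1$ and the weighted form of the iteration. The approximation and compactness arguments are the usual ones, and the proof of Theorem \ref{thm2} follows the time change of \cite{Wu2,Le1}.

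Section \ref{S2} introduces the regularized problems and the tools. The two steps are carried out in Sections \ref{S3} and \ref{S4}, the latter ending with the proof of Theorem \ref{thm1}. Section \ref{S5} proves Theorem \ref{thm2}.

\section{The regularized systems and some tools}\label{S2}

The hypotheses of Theorem \ref{thm1} are in force from now on. Unless stated otherwise, constants $C,c_1,c_2,\dots$ are positive and depend only on $\Omega,\alpha,\chi,\ell,u_0,v_0$.

\begin{definition}\label{def}
A global weak solution of \eqref{sys} is a pair of nonnegative functions $u\in L^1_{loc}(\Ob\times[0,\infty))$ and $v\in L^\infty_{loc}(\Ob\times[0,\infty))$ such that $u^2$ and $v$ belong to $L^1_{loc}([0,\infty);W^{1,1}(\Omega))$, that $u^\alpha|\nabla v|\in L^1_{loc}(\Ob\times[0,\infty))$, and that
\begin{align}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\io\Big(-\frac12v\nabla u^2+\chi u^\alpha v\nabla v\Big)\cdot\nabla\varphi+\ell\int_0^\infty\!\!\io uv\varphi,\label{weak1}\\
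\int_0^\infty\!\!\io v\varphi_t+\io v_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\io\nabla v\cdot\nabla\varphi+\int_0^\infty\!\!\io uv\varphi\label{weak2}
\end{align}
for all $\varphi\in C_0^\infty(\Ob\times[0,\infty))$.
\end{definition}

As in \cite{W22,Le1}, the regularized problem for $\eps\in(0,1)$ is \eqref{sys} with $u_0$ replaced by $u_0+\eps$.

\begin{lemma}\label{lem:loc}
The regularized problem has a positive classical solution $(\ue,\ve)$ on a maximal interval $[0,\Te)$. Both components lie in $C^0([0,\Te);W^{1,6}(\Omega))\cap C^\infty(\Ob\times(0,\Te))$ and have zero normal derivative on $\partial\Omega$. If $\Te<\infty$, then $\ue+\ve+\ue^{-1}+\ve^{-1}$ is unbounded in $\Omega\times(0,\Te)$. Moreover, $\|\ve(\cdot,t)\|_{L^\infty(\Omega)}$ is nonincreasing, and
\begin{equation}\label{basic}
\io u_0\le\io\ue(\cdot,t)\le C\quad(0\le t<\Te),\qquad\int_0^{\Te}\!\!\io\big(\ue\ve+|\nabla\ve|^2\big)\le C .
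\end{equation}
\end{lemma}

\begin{proof}
For $(u,v)\in(0,\infty)^2$ the coefficients are smooth, and the diffusion matrix is triangular with positive diagonal. Existence, regularity and the extensibility criterion are therefore given by Amann's theory \cite[Theorems 14.4, 14.6 and 15.5]{Am}, together with Schauder estimates. The monotonicity is the maximum principle. Finally, \eqref{basic} follows from
\[
\frac d{dt}\io\ue=\ell\io\ue\ve,\qquad\frac d{dt}\io\ve=-\io\ue\ve,\qquad\frac12\frac d{dt}\io\ve^2\le-\io|\nabla\ve|^2 .\qedhere
\]
\end{proof}

We shall use the following special case of the H\"older estimate of Porzio and Vespri \cite[Theorem 1.3 and Remark 1.4]{PV}. It enters only after $\ue$ has been bounded.

\begin{lemma}\label{lem:PV}
Let $0<T\le K$, and let $U\in C^0(\Ob\times[0,T))$ be a positive classical solution of the no-flux problem for $U_t=\nabla\cdot(aU\nabla U-bU^\alpha)+g$ in $\Omega\times(0,T)$, with $a>0$. Suppose that $a$, $1/a$, $|b|$, $|g|$, $U$ and $|\nabla U(\cdot,0)|$ are at most $K$. Then $\|U\|_{C^{\theta,\theta/2}(\Ob\times[0,T))}\le C$, where $\theta\in(0,1)$ and $C$ depend only on $K$, $\alpha$ and $\Omega$.
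\end{lemma}

The next inequality is the only interpolation result we need.

\begin{lemma}\label{lem:sob}
For nonnegative $h\in L^1(\Omega)$, nonnegative $\varphi\in W^{1,\infty}(\Omega)$ and positive $g\in C^1(\Ob)$,
\[
\io h^{1/n}\varphi g\le C\Big(\io h\Big)^{1/n}\io g\Big(|\nabla\varphi|+\varphi\,\big(1+|\nabla\ln g|\big)\Big).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality the left side is at most $(\io h)^{1/n}\|\varphi g\|_{L^{n/(n-1)}(\Omega)}$. Now use the embedding $W^{1,1}(\Omega)\subset L^{n/(n-1)}(\Omega)$.
\end{proof}

\section{A priori estimates}\label{S3}

Fix the exponents
\[
p:=\frac{n^2}{4(n-1)}\in\Big\{\frac98,\frac43,\frac{25}{16}\Big\}\subset(1,2),\qquad q:=2p+2,\qquad\beta:=\max\{2\alpha-3,0\}.
\]
One checks that $2\alpha_n-3=1-p+\frac{2p}n=p+1-\frac n2$, the common value being $\frac58,\frac13,\frac1{16}$ for $n=3,4,5$. Hence \eqref{range} implies
\begin{align}
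&0<p+2\alpha-3<1+\frac{2p}n,\label{c1}\\
&\beta<p+1-\frac n2<1.\label{c2}
\end{align}
Condition \eqref{c1} closes the energy estimate, and \eqref{c2} closes the iteration.

In this section and in Lemma \ref{lem:inf} we write $(u,v)$ for $(\ue,\ve)$. For $t\in(0,\Te)$ set $w:=\ln v$, $z:=|\nabla w|$ and
\[
D:=\io u^{p-1}v|\nabla u|^2,\qquad X:=\io uvz^q,\qquad Y:=\io vz^{q+2}.
\]
We begin with \eqref{idea}.

\begin{lemma}\label{lem:grad}
There are constants $c_1,c_2$ such that
\[
\frac d{dt}\io vz^q+X+c_1Y\le c_2D\qquad\text{for all }t\in(0,\Te)\text{ and }\eps\in(0,1).
\]
\end{lemma}

\begin{proof}
Let $H:=\io vz^{q-2}|D^2w|^2$ and $F:=vz^{q-2}\nabla w$, so that $F\cdot\nu=0$ on $\partial\Omega$. From $w_t=\Delta w+z^2-u$ we get
\[
(\partial_t-\Delta-2\nabla w\cdot\nabla)z^2=-2|D^2w|^2-2\nabla w\cdot\nabla u .
\]
Since $s\mapsto s^{q/2}$ is convex, it follows that
\[
(\partial_t-\Delta+u)(vz^q)=v\,(\partial_t-\Delta-2\nabla w\cdot\nabla)z^q\le-q\,vz^{q-2}|D^2w|^2-q\,F\cdot\nabla u .
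\]
On the boundary of a convex domain, $\partial_\nu w=0$ implies $\partial_\nu|\nabla w|^2\le0$ (see \cite{Lions}). Thus $\io\Delta(vz^q)\le0$, and
\begin{equation}\label{boch}
\frac d{dt}\io vz^q+X+qH\le-q\io F\cdot\nabla u .
\end{equation}

Next put $\Lambda:=q+\sqrt n$. Direct differentiation gives
\[
|z^2\nabla\cdot F-vz^{q+2}|+|F|\,|\nabla z^2|\le\big((q-2+\sqrt n)+2\big)\,vz^q|D^2w|=\Lambda\,vz^q|D^2w| ,
\]
and the integral of the right side is at most $\Lambda\sqrt{YH}$. Because $\io\nabla\cdot(z^2F)=0$, we obtain $Y\le\Lambda\sqrt{YH}$. Therefore
\begin{equation}\label{YH}
Y\le\Lambda^2H\qquad\text{and}\qquad\io\big(z^2|\nabla\cdot F|+|F|\,|\nabla z^2|\big)\le Y+\Lambda\sqrt{YH}\le2\Lambda^2H .
\end{equation}

Now let $\delta:=1/(4\Lambda^2)$ and split $u=\min\{u,\delta z^2\}+(u-\delta z^2)_+$. Integrating by parts in the first summand only, and using \eqref{YH}, we find
\begin{align*}
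-\io F\cdot\nabla u&=\io\min\{u,\delta z^2\}\,\nabla\cdot F-\int_{\{u>\delta z^2\}}F\cdot(\nabla u-\delta\nabla z^2)\\
&\le\frac H2+\int_{\{u>\delta z^2\}}vz^{q-1}|\nabla u| .
\end{align*}
Where $u>\delta z^2$, we have $z^{q-1}=z^{p+2}z^{p-1}\le z^{(q+2)/2}(u/\delta)^{(p-1)/2}$. So the last integral is at most
\[
\delta^{(1-p)/2}\sqrt{YD}\le\delta Y+\delta^{-p}D .
\]
Insert this in \eqref{boch} and use $H/2\ge2\delta Y$. The lemma follows with $c_1=q\delta$ and $c_2=q\delta^{-p}$.
\end{proof}

The quantities $D$ and $X$ together control a superlinear power of $u$.

\begin{lemma}\label{lem:S}
For all $t\in(0,\Te)$ and $\eps\in(0,1)$,
\[
S:=\io u^{1+q/n}v\le C\Big(D+X+\io uv\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sob} with $h=u$, $\varphi=u^{1+(q-1)/n}$ and $g=v$. By the mass bound in \eqref{basic},
\[
S\le C\io vu^{(q-1)/n}|\nabla u|+C\io uv\cdot u^{(q-1)/n}(1+z).
\]
By Young's inequality with exponents $\frac q{q-1}$ and $q$, the second term is at most $\frac14S+C(X+\io uv)$. The first is at most $D+C\io u^sv$, where $s=1+\frac{4p+2}n-p$. Here $s\ge1$ because $(n-4)p\le2$, and $s<1+\frac qn$ because $n>2$. Hence $C\io u^sv\le\frac14S+C'\io uv$, and the terms containing $S$ can be absorbed.
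\end{proof}

We can now close the energy estimate.

\begin{lemma}\label{lem:en}
For all $\eps\in(0,1)$,
\[
\int_0^{\Te}(D+X+Y)\,dt\le C .
\]
\end{lemma}

\begin{proof}
Testing the first equation by $pu^{p-1}$ and using Young's inequality gives
\begin{equation}\label{Lp}
\frac d{dt}\io u^p+\frac{p(p-1)}2D\le\frac{p(p-1)\chi^2}2\io u^{p+2\alpha-3}v|\nabla v|^2+p\ell\io u^pv .
\end{equation}
Let $\eta>0$. By \eqref{c1}, $u^{p+2\alpha-3}\le\eta u^{1+(q-2)/n}+C_\eta$. Also $|\nabla v|\le\|v_0\|_{L^\infty(\Omega)}z$ and $u^{(q-2)/n}z^2\le u^{q/n}+z^q$. Thus
\[
\io u^{p+2\alpha-3}v|\nabla v|^2\le C\eta\,(S+X)+CC_\eta\io|\nabla v|^2 .
\]
Since $1<p<2$ and $n\le5$, we have $1<p<1+\frac qn$, and so $\io u^pv\le\eta S+C_\eta\io uv$. Write $N:=\io(uv+|\nabla v|^2)$. By Lemma \ref{lem:S}, after renaming $\eta$, the right side of \eqref{Lp} is at most $\eta(D+X)+C_\eta N$.

Choose $c_3$ with $c_3\,p(p-1)/2=c_2+1$, and take $\eta=1/(2c_3)$. Adding $c_3$ times \eqref{Lp} to Lemma \ref{lem:grad} yields
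\[
\frac d{dt}\Big(c_3\io u^p+\io vz^q\Big)+\frac12D+\frac12X+c_1Y\le CN .
\]
The functional in parentheses is nonnegative. It is continuous at $t=0$ because $q<6$, and its initial value is bounded independently of $\eps$ by \eqref{ini}. Since $\int_0^{\Te}N\,dt\le C$ by \eqref{basic}, an integration completes the proof.
\end{proof}

\section{\texorpdfstring{$L^\infty$ boundedness of $u_\eps$}{Boundedness} and proof of the main result}\label{S4}

We pass directly from Lemma \ref{lem:en} to a pointwise bound.

\begin{lemma}\label{lem:inf}
There is a constant $K$ such that $\ue\le K$ in $\Omega\times(0,\Te)$ for all $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{c2} we can fix $\sigma$ with $\beta<\sigma<p+1-\frac n2$. Then $\sigma\in(0,1)$ and
\[
r:=q+2-2\sigma>n+2 .
\]
Let $T<\Te$ and $M:=\max_{\Ob\times[0,T]}u$. We bound $M$ independently of $T$ and $\eps$, and may assume $M\ge2(\|u_0\|_{L^\infty(\Omega)}+1)$. Put $Z:=1+z$ and $d\mu:=M^\sigma v\,dx\,dt$, and for $j\ge0$ define
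\[
k_j:=\Big(\frac34-2^{-j-2}\Big)M,\qquad A_j:=\{(x,t)\in\Omega\times(0,T):u(x,t)>k_j\},\qquad m_j:=\mu(A_j).
\]
On $A_0$ we have $u>M/2\ge1$, so $M^\sigma\le2u^\sigma\le2u$. Moreover,
\[
u^\sigma z^r=(uz^q)^\sigma(z^{q+2})^{1-\sigma}\le uz^q+z^{q+2}.
\]
Hence Lemma \ref{lem:en} and \eqref{basic} give
\[
m_0\le\int_{A_0}Z^r\,d\mu\le2^{r+1}\int_0^T\Big(\io uv+X+Y\Big)dt\le c_4 ,
\]
and H\"older's inequality then shows that
\begin{equation}\label{Z2}
\int_{A_j}Z^2\,d\mu\le Cm_j^{1-2/r}.
\end{equation}

Fix $j$ and let $f:=(u-k_j)_+/M$. Then $0\le f\le1$, $f(\cdot,0)=0$, and both $f$ and $\nabla f$ vanish almost everywhere outside $A_j$. Test the first equation by $2f/M$. Young's inequality and $u\le M$ give
\begin{align*}
\frac d{dt}\io f^2+\io uv|\nabla f|^2
&\le\frac{\chi^2}{M^2}\int_{\{u>k_j\}}u^{2\alpha-1}v|\nabla v|^2+\frac{2\ell}M\io uvf\\
&\le CM^\beta\int_{\{u>k_j\}}vZ^2 .
\end{align*}
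Integrating in time, and using $M^\sigma\le2u$ on $A_j$ and \eqref{Z2}, we obtain
\begin{equation}\label{cacc}
\sup_{0<t<T}\io f^2+\int_{A_j}|\nabla f|^2\,d\mu\le CM^{\beta-\sigma}m_j^{1-2/r}.
\end{equation}
Since $M^{\beta-\sigma}\le1$, the Cauchy--Schwarz inequality, \eqref{Z2} and \eqref{cacc} imply
\[
\int_{A_j}(|\nabla f|+Z)\,d\mu\le Cm_j^{1-1/r}.
\]
Apply Lemma \ref{lem:sob} at each time with $h=f^2$, $\varphi=f$ and $g=v$, multiply by $M^\sigma$, and integrate over $(0,T)$. This gives
\[
\int_{A_j}f^{1+2/n}\,d\mu\le C\Big(\sup_{0<t<T}\io f^2\Big)^{1/n}\int_{A_j}(|\nabla f|+Z)\,d\mu\le CM^{-(\sigma-\beta)/n}\,m_j^{1+\kappa},
\]
where
\[
\kappa:=\frac1n\Big(1-\frac2r\Big)-\frac1r=\frac{r-n-2}{nr}>0 .
\]
As $f\ge2^{-j-3}$ on $A_{j+1}$ and $1+\frac2n\le2$, we arrive at
\[
m_{j+1}\le c_5M^{-(\sigma-\beta)/n}\,4^j\,m_j^{1+\kappa}\qquad\text{for all }j\ge0 .
\]

Suppose that $c_5M^{-(\sigma-\beta)/n}c_4^\kappa\le4^{-1/\kappa}$. Then induction gives $m_j\le c_44^{-j/\kappa}\to0$, so the set where $u>\frac34M$ has $\mu$-measure zero. Since $v>0$ and $u$ is continuous, this contradicts the definition of $M$. Therefore $M^{(\sigma-\beta)/n}<4^{1/\kappa}c_5c_4^\kappa$, which is the required bound.
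\end{proof}

Once $\ue$ is bounded, the degeneracy in $\ve$ disappears on finite time intervals, and the remaining estimates are standard.

\begin{lemma}\label{lem:reg}
For every $\eps\in(0,1)$ we have $\Te=\infty$ and
\begin{equation}\label{vbounds}
e^{-Kt}\min_{\Ob}v_0\le\ve\le\|v_0\|_{L^\infty(\Omega)},\qquad|\nabla\ve|\le C\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
Whenever $0<t_0<T<\infty$, there is $\theta\in(0,1)$ such that $(\ue)_\eps$ and $(\ve)_\eps$ are bounded in $C^{\theta,\theta/2}(\Ob\times[0,T])$, and $(\ve)_\eps$ is bounded in $C^{2+\theta,1+\theta/2}(\Ob\times[t_0,T])$.
\end{lemma}

\begin{proof}
We first work on $(0,\Te)$. The bounds for $\ve$ follow by comparison. The Neumann heat semigroup satisfies
\[
\|\nabla e^{t\Delta}\varphi\|_{L^\infty(\Omega)}\le C(1+t^{-1/2})e^{-\lambda_1t}\|\varphi\|_{L^\infty(\Omega)}
\]
with some $\lambda_1>0$ \cite[Lemma 1.3]{W10}. By convexity and the maximum principle, it also satisfies $\|\nabla e^{t\Delta}v_0\|_{L^\infty(\Omega)}\le\|\nabla v_0\|_{L^\infty(\Omega)}$. Since $\ue\ve$ is bounded, Duhamel's formula bounds $\nabla\ve$.

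Lemma \ref{lem:PV}, with $a=\ve$, $b=\chi\ve\nabla\ve$ and $g=\ell\ue\ve$, now gives the H\"older bound for $\ue$ up to time $\min\{T,\Te\}$. The linear H\"older and Schauder estimates \cite{LSU} for $v_{\eps t}-\Delta\ve=-\ue\ve$ give the two bounds for $\ve$ up to the same time.

Suppose that $\Te<\infty$. Write the first equation as
\[
u_{\eps t}=\ue\ve\Delta\ue+B\cdot\nabla\ue+\gamma\ue,\qquad\gamma:=\ell\ve-\chi\ue^{\alpha-1}\nabla\cdot(\ve\nabla\ve),
\]
with $B$ continuous in $\Ob\times(0,\Te)$. Since $\alpha\ge1$, the coefficient $\gamma$ is bounded for $\Te/2\le t<\Te$. By the minimum principle, $\ue$ stays away from zero. Then $\ue$, $\ve$ and their reciprocals are all bounded, contrary to Lemma \ref{lem:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:reg} and the Arzel\`a--Ascoli theorem, there is a sequence $\eps\to0$ along which
\[
(\ue,\ve)\to(u,v)\ \text{ locally uniformly in }\Ob\times[0,\infty),\qquad\ve\to v\ \text{ in }C^{2,1}_{loc}(\Ob\times(0,\infty)).
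\]
The limit has the stated regularity. Its sign properties and \eqref{bound} follow from Lemma \ref{lem:inf} and \eqref{vbounds}. By Lemma \ref{lem:en}, for each $T>0$,
\[
\int_0^T\!\!\io|\nabla\ue^2|^2\le\frac{4K^{3-p}e^{KT}}{\min_{\Ob}v_0}\int_0^T\!\!\io\ue^{p-1}\ve|\nabla\ue|^2\le Ce^{KT}.
\]
Hence $\nabla\ue^2\rightharpoonup\nabla u^2$ in $L^2(\Omega\times(0,T))$. In addition, $\nabla\ve\to\nabla v$ pointwise and boundedly. The pair $(\ue,\ve)$ satisfies \eqref{weak1} and \eqref{weak2} with $u_0+\eps$ in place of $u_0$, for every $\varphi\in C^1_0(\Ob\times[0,\infty))$. These convergences allow us to pass to the limit in each term.
\end{proof}

\section{Large time behavior of solutions}\label{S5}

The bound for $\ue$ makes $\ve$ comparable to its maximum at each time; compare \cite[Lemma 4.1]{Wu2}.

\begin{lemma}\label{lem:har}
There is $\lambda>0$ such that, for all $\eps\in(0,1)$,
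\[
\ve(x,t)\ge\lambda\|\ve(\cdot,t)\|_{L^\infty(\Omega)}\quad\text{in }\Omega\times(0,\infty),\qquad\int_0^\infty\|\ve(\cdot,t)\|_{L^\infty(\Omega)}\,dt\le C .
\]
\end{lemma}

\begin{proof}
For $t\le1$ the first claim follows from \eqref{vbounds}. For $t>1$, comparison gives
\[
e^{-K}e^{\Delta}\ve(\cdot,t-1)\le\ve(\cdot,t)\le e^{\Delta}\ve(\cdot,t-1),
\]
and the Neumann heat kernel at time $1$ lies between two positive constants. This proves the first claim. The second follows from \eqref{basic}, since $\io\ue\ve\ge\lambda\|\ve(\cdot,t)\|_{L^\infty(\Omega)}\io u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\psi_\eps(t):=\int_0^t\|\ve(\cdot,t')\|_{L^\infty(\Omega)}\,dt'$. In the time variable $s=\psi_\eps(t)$, the function $U(x,s):=\ue(x,t)$ solves
\[
U_s=\nabla\cdot\big(a_\eps U\nabla U-\chi a_\eps U^\alpha\nabla\ve\big)+\ell a_\eps U,\qquad a_\eps:=\frac{\ve}{\|\ve(\cdot,t)\|_{L^\infty(\Omega)}}\in[\lambda,1],
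\]
on an interval of length at most $C$. Lemma \ref{lem:PV} therefore gives $\theta\in(0,1)$ such that
\[
|\ue(x,t)-\ue(y,t')|\le C\big(|x-y|+|\psi_\eps(t)-\psi_\eps(t')|^{1/2}\big)^\theta
\]
for all $x,y\in\Ob$, $t,t'\ge0$ and $\eps\in(0,1)$. Let $\eps\to0$ along the sequence chosen above. Fatou's lemma gives $L<\infty$, and $\psi_\eps(t)\to L\phi(t)$ for each $t$. Thus $W$ is H\"older continuous on $\Ob\times[0,1)$. It extends to $\tau=1$, and $u(\cdot,t)\to W(\cdot,1)$ uniformly. The function $\|v(\cdot,t)\|_{L^\infty(\Omega)}$ is nonincreasing and integrable, so it tends to zero.

Finally, $\lambda L\le a\le L$ by Lemma \ref{lem:har}, and $b$ is bounded by \eqref{bound}. The regularity of $u^2$ gives $W^2\in L^2_{loc}([0,1);W^{1,2}(\Omega))$. For $\zeta\in C_0^1(\Ob\times[0,1))$, take $\varphi(x,t)=\zeta(x,\phi(t))$ in \eqref{weak1} and change variables. The result is
\[
-\int_0^1\!\!\io W\zeta_\tau-\io u_0\zeta(\cdot,0)=\int_0^1\!\!\io\Big(-\frac a2\nabla W^2+bW^\alpha\Big)\cdot\nabla\zeta+\ell\int_0^1\!\!\io aW\zeta ,
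\]
which is the weak form of \eqref{limit}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Am} H.~Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math.\ 133, Teubner, 1993, 9--126.

\bibitem{DG} E.~De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem.\ Accad.\ Sci.\ Torino Cl.\ Sci.\ Fis.\ Mat.\ Nat.} (3) 3 (1957), 25--43.

\bibitem{DHW} X.-M.~De-Ji, A.~Huang and Y.~Wang, Stabilization of arbitrary structures in a three-dimensional doubly degenerate nutrient taxis system, arXiv:2601.12218.

\bibitem{Kaw} K.~Kawasaki, A.~Mochizuki, M.~Matsushita, T.~Umeda and N.~Shigesada, Modeling spatio-temporal patterns generated by \emph{Bacillus subtilis}, \emph{J.\ Theoret.\ Biol.} 188 (1997), 177--185.

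\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer.\ Math.\ Soc., 1968.

\bibitem{Le1} M.~Le, $L^\infty$ bounds and asymptotic behavior in a doubly degenerate chemotaxis system below six dimensions, arXiv:2607.27949.

\bibitem{Le2} M.~Le, Large-data global bounded solutions in a three-dimensional doubly degenerate nutrient-taxis system, arXiv:2612.47893.

\bibitem{LMP} J.~F.~Leyva, C.~M\'alaga and R.~G.~Plaza, The effects of nutrient chemotaxis on bacterial aggregation patterns with non-linear degenerate cross diffusion, \emph{Physica A} 392 (2013), 5644--5662.

\bibitem{Li} G.~Li, Large-data global existence in a higher-dimensional doubly degenerate nutrient system, \emph{J.\ Differential Equations} 329 (2022), 318--347.

\bibitem{Lions} P.-L.~Lions, R\'esolution de probl\`emes elliptiques quasilin\'eaires, \emph{Arch.\ Rational Mech.\ Anal.} 74 (1980), 335--353.

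\bibitem{PV} M.~M.~Porzio and V.~Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, \emph{J.\ Differential Equations} 103 (1993), 146--178.

\bibitem{TY} B.-N.~Tran and J.~Yang, Global weak solvability for doubly degenerate nutrient taxis system in physical dimension, arXiv:2508.03268.

\bibitem{W10} M.~Winkler, Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J.\ Differential Equations} 248 (2010), 2889--2905.

\bibitem{W21} M.~Winkler, Does spatial homogeneity ultimately prevail in nutrient taxis systems? A paradigm for structure support by rapid diffusion decay in an autonomous parabolic flow, \emph{Trans.\ Amer.\ Math.\ Soc.} 374 (2021), 219--268.

\bibitem{W22} M.~Winkler, Small-signal solutions of a two-dimensional doubly degenerate taxis system modeling bacterial motion in nutrient-poor environments, \emph{Nonlinear Anal.\ Real World Appl.} 63 (2022), 103407.

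\bibitem{W22b} M.~Winkler, Approaching logarithmic singularities in quasilinear chemotaxis-consumption systems with near-critical sensitivities, \emph{Discrete Contin.\ Dyn.\ Syst.\ Ser.\ B} 27 (2022), 6565--6587.

\bibitem{W24} M.~Winkler, $L^\infty$ bounds in a two-dimensional doubly degenerate nutrient taxis system with general cross-diffusive flux, \emph{J.\ Differential Equations} 400 (2024), 423--456.

\bibitem{Wu1} D.~Wu, Refined existence theorems for doubly degenerate chemotaxis-consumption systems with large initial data, arXiv:2409.02741.

\bibitem{Wu2} D.~Wu, The asymptotic behavior of solutions to a doubly degenerate chemotaxis-consumption system in the two-dimensional setting, arXiv:2409.12083.

\bibitem{ZL} Z.~Zhang and Y.~Li, Boundedness in a two-dimensional doubly degenerate nutrient taxis system, arXiv:2405.20637.

\end{thebibliography}

\end{document}
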